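\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RD}{\mathrm{RapDec}}

\title[Pinned distances on Riemannian manifolds]{A simpler proof of the pinned distance theorem on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of the theorem of Jian, Liu and Xi that a Borel set $E$ in a $d$-dimensional Riemannian manifold has a pinned distance set of positive Lebesgue measure whenever
$$\dim_{\mathcal H}(E)>\frac d2+\frac14+\frac{1-(-1)^d}{8d}.$$
Beyond textbook facts, the proof uses only the Bourgain--Demeter decoupling inequality for the paraboloid.
\end{abstract}
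\maketitle

\section{Introduction}\label{s1}
The distance set of a compact set $E\subset\R^d$, $d\ge2$, is
\[\Delta(E)=\{|x-y|:x,y\in E\}.\]
Falconer \cite{Fal85} showed that it has positive Lebesgue measure if $\dim_{\mathcal H}(E)>\frac{d+1}2$, and his conjecture asserts that $\dim_{\mathcal H}(E)>\frac d2$ is enough. A proof of the conjecture was recently announced by OpenAI \cite{OAI}; see also \cite{ILLLR,BIY}. For the pinned problem, in which $x\in E$ is held fixed, the known thresholds are higher. Guth, Iosevich, Ou and Wang \cite{GIOW}, building on Liu \cite{Liu} and Orponen \cite{Orp}, reached $\frac54$ in the plane, and Gan, Liu and Wu \cite{GLW} have reproved this without decoupling. Du, Iosevich, Ou, Wang and Zhang \cite{DIOWZ} reached $\frac d2+\frac14$ for even $d$, and Du, Ou, Ren and Zhang \cite{DORZ} went below that value for all $d\ge3$.

On a Riemannian manifold $(M,g)$ with distance function $d_g$, put
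\[\Delta_{g,x}(E)=\{d_g(x,y):y\in E\},\qquad \Delta_g(E)=\bigcup_{x\in E}\Delta_{g,x}(E).\]
Here the threshold $\frac{d+1}2$ follows from the work of Peres and Schlag \cite{PS}. Iosevich, Liu and Xi \cite{ILX} obtained the case $d=2$ of the following theorem, and the case $d\ge3$ is the main result of Jian, Liu and Xi \cite{JLX}.

\begin{theorem}\label{t1}
Let $(M,g)$ be a smooth Riemannian manifold without boundary, of dimension $d\ge2$, and let $E\subset M$ be a Borel set with
\[\dim_{\mathcal H}(E)>
\begin{cases}
\frac d2+\frac14,& d\text{ even},\\
\frac d2+\frac14+\frac1{4d},& d\text{ odd}.
\end{cases}\]
Then $\Delta_{g,x}(E)$ has positive Lebesgue measure for some $x\in E$, and hence so does $\Delta_g(E)$.
\end{theorem}

The argument in \cite{JLX}, the only one we know of for $d\ge3$, decomposes a measure into wave packets by pseudodifferential operators. It treats the good packets by the refined microlocal decoupling theorem of \cite{ILX}. It treats the bad ones by nonlinear projections built from Fermi coordinates, together with the Peres--Schlag theorem. We prove Theorem \ref{t1} without any of these tools. We keep the plan of \cite{GIOW,DIOWZ,ILX,JLX}, which is to show that typical tubes are light and that light tubes obey an $L^2$ estimate, and we change three things.

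First, we do not decompose the measure. We insert a cutoff with values in $[0,1]$ that depends on the geodesic through $x$ and $y$. The pieces are then exactly supported in tubes, and an almost everywhere statement about tubes suffices. Cutoffs on pairs of points, followed by a summation in $L^1+L^2$, also appear in the account \cite{ILLLR} of \cite{OAI}.

Second, the $L^2$ estimate comes from alternating H\"older's inequality with ordinary decoupling \cite{BD}, on boxes so small that the phase is linear. This is the induction behind refined decoupling \cite{GIOW}, arranged so that no pigeonholing occurs. The weighted $L^2$ view of refined decoupling is due to Carbery, Iliopoulou and Wang \cite{CIW}; see also \cite{CLPY}. The reduction to constant coefficients at small scales is in the spirit of Beltran, Hickman and Sogge \cite{BHS}.

Third, we construct no projections on $M$. Inside a short tube, geodesics are nearly straight after rescaling, so a Euclidean projection estimate applies there. That estimate, which we prove, combines Falconer's exceptional set bound \cite{Fal82} with the generic projection of \cite{DIOWZ}. We also use Kaufman's counting argument \cite{Kau}. Tracking masses through the scales and linearizing on small pieces are ideas familiar from \cite{KS}, and self-improving bounds on tubes from \cite{OSW}.

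The third change also bypasses a step that we could not verify. In \cite[Section 5]{JLX} each geodesic is taken to lie in an $n(d-n-1)$-dimensional family of leaves, where $n=\lfloor d/2\rfloor$. This is correct in flat space. For a general metric, however, the leaves exhibited there come from subspaces containing a prescribed vector, and these form a family of dimension $(n-1)(d-n-1)$.

Section \ref{s2} deduces Theorem \ref{t1} from two propositions, which are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} proves the lemma on which Section \ref{s3} rests.

\textbf{Notation.} We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Constants may depend on the metric, the measures and the fixed exponents, but not on the scales. $\RD(K)$ is a quantity that is $O(K^{-m})$ for every $m$. For $u\in\R^d$ we write $u=(u',u_d)$. Balls are Euclidean balls in the given coordinates.

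\section{Reductions and the two main estimates}\label{s2}
Let $n=\lfloor d/2\rfloor$. The threshold in Theorem \ref{t1} equals $\frac{d+1}2-\frac n{2d}$, so we can fix $\alpha$ and $\sigma$ with
\begin{equation}\label{exponents}
0<\sigma<n<\alpha<\dim_{\mathcal H}(E),\qquad \alpha>\frac{d+1}2-\frac\sigma{2d}.
\end{equation}
By Frostman's lemma \cite[Theorem 8.8]{Mat}, a compact subset of $E$ carries a nonzero measure giving mass $O(\rho^\alpha)$ to balls of radius $\rho$. Its support has no isolated points. Take normal coordinates $(z,t)\in\R^{d-1}\times\R$ at one point of the support, and choose a second point very near it. After rotating and dilating the coordinates and multiplying $g$ by a constant, the two points are $(0,0)$ and $(0,1)$ and the $t$-axis is a geodesic. On $B(0,10)$ the metric is now as close as we like to the Euclidean one in $C^2$, and $d_g$ is smooth off the diagonal.

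Restricting the measure, we obtain probability measures $\mu_1,\mu_2$ with compact supports
\[E_1\subset E\cap B((0,1),c_0),\qquad E_2\subset E\cap B((0,0),c_0),\]
where $c_0$ is a small constant, such that $\mu_i(B(\cdot,\rho))\lesssim\rho^\alpha$. The pin $x$ will always lie near $(0,0)$, and $y$ near $(0,1)$. ``Almost every pair'' refers to $\mu_2\times\mu_1$.

The geodesics near the $t$-axis are graphs $z=\gamma(t)$, $-1\le t\le2$. They solve an equation $\gamma''=G(t,\gamma,\gamma')$ in which $G$ is smooth and small in $C^1$. We identify $\gamma$ with the point $(\gamma(0),\gamma(1))\in\R^{2d-2}$. The difference $D=\gamma-\tilde\gamma$ of two geodesics satisfies $|D''|\le\frac1{100}(|D|+|D'|)$, so Taylor's formula gives, for all $t\neq\tilde t$,
\begin{equation}\label{geo}
|\gamma-\tilde\gamma|\sim\|D\|_{C^2}\sim|D(t)|+|D'(t)|\sim|D(t)|+\frac{|D(\tilde t)-D(t)|}{|\tilde t-t|}.
\end{equation}
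Let $\gamma_{xy}$ be the geodesic through $x$ and $y$. It depends smoothly on both points. Define the open tubes
\[T(\gamma,\rho)=\{(z,t):-1<t<2,\ |z-\gamma(t)|<\rho\}.\]

The first proposition says that typical tubes are light. It uses only that $n$ is an integer with $1\le n<\alpha$.

\begin{prop}\label{p1}
For every $0<\sigma<n$ and almost every pair $(x,y)$,
\[\sup_{\rho>0}\rho^{-\sigma}\mu_2(T(\gamma_{xy},\rho))<\infty.\]
\end{prop}

Return to the exponent $\sigma$ in \eqref{exponents}. Let $\Gamma$ be the set of geodesics $\gamma=\gamma_{xy}$, $(x,y)\in E_2\times E_1$, such that
\begin{equation}\label{light}
\mu_2(T(\gamma,\rho))\le C_0\rho^\sigma\qquad\text{for all }\rho>0.
\end{equation}
It is compact, because the tubes are open. By Proposition \ref{p1} we can fix $C_0$ so that the pairs with $\gamma_{xy}\in\Gamma$ have positive measure.

\begin{prop}\label{p2}
Let $N$ be a sufficiently large integer, and put $r_j=2^{-Nj}$ and $R_j=2^{(2N+6)j}$. For all large $j$ there is a smooth function $\eta_j:\R^{2d-2}\to[0,1]$, equal to $1$ where $\dist(\cdot,\Gamma)\le r_j$ and to $0$ where $\dist(\cdot,\Gamma)\ge3dr_j$, such that
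\[\int\int_{R_{j-1}\le|\lambda|\le2R_j}\Big|\int e^{i\lambda d_g(x,y)}\eta_j(\gamma_{xy})\,d\mu_1(y)\Big|^2d\lambda\,d\mu_2(x)\lesssim2^{-j}.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
For $x\in E_2$, let $\nu_j^x$ and $\nu^x$ be the images under $y\mapsto d_g(x,y)$ of the measures $\eta_j(\gamma_{xy})\,d\mu_1(y)$ and $\mathbf 1_\Gamma(\gamma_{xy})\,d\mu_1(y)$. We have $\eta_j\to\mathbf 1_\Gamma$ pointwise. Moreover, $\eta_j(\gamma)\ne\eta_{j-1}(\gamma)$ only if $r_j<\dist(\gamma,\Gamma)<3dr_{j-1}$, which happens for $O(1)$ values of $j$. Hence, in total variation,
\[\nu_j^x\to\nu^x\qquad\text{and}\qquad\sum_j\|\nu^x_j-\nu^x_{j-1}\|\lesssim1.\]
Let $S_j$ be the Fourier multiplier $\varphi(\lambda/R_j)$, where $\varphi\in C_0^\infty((-2,2))$ equals $1$ on $[-1,1]$. Then $S_j\nu_j^x\to\nu^x$ as distributions, and
\[S_j\nu_j^x-S_{j-1}\nu_{j-1}^x=(S_j-S_{j-1})\nu_j^x+S_{j-1}(\nu_j^x-\nu_{j-1}^x).\]
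The last term is summable in $L^1(\R)$. By Plancherel's theorem and Proposition \ref{p2}, the first term on the right is summable in $L^2(\R)$ for $\mu_2$-almost every $x$. For such $x$ the measure $\nu^x$ therefore has a density. It is carried by $\Delta_{g,x}(E_1)$, and it is nonzero for a set of $x$ of positive $\mu_2$-measure.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s3}
Write $\sigma=n-c$. We may assume that $0<c<\min(1,\alpha-n)$. For a pair $(x,y)\in E_2\times E_1$, with $y=(z_y,t_y)$, consider the tube segments
\[U_{xy}(\ell,\rho)=\{(z,t)\in T(\gamma_{xy},\rho):|t-t_y|<\ell\}.\]
For integers $a,j\ge0$ define $h_1(j)$, $h_2(j)$ and $f(a,j)$, which depend on the pair, by
\[2^{-h_i(j)}=\mu_i\big(T(\gamma_{xy},2^{-j})\big),\qquad 2^{-f(a,j)}=\mu_1\big(U_{xy}(2^{-a},2^{-a-j})\big).\]
Thus $h_i$ is nondecreasing, $h_i(0)=0$, and $f(0,j)=h_1(j)$. The following lemma is proved in Section \ref{s5}.

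\begin{lemma}\label{l2}
For almost every pair there is a constant $C(x,y)$ with the following property. Let $J\ge2$ and $e_J=C(x,y)\log J$. For all integers $0\le a,j,k\le J$,
\begin{align}
f(a,j+k)&\le h_1(j)+d(a+k)+e_J,\label{D}\\
f(a,j)&\ge\min_{0\le s\le j}\big[\alpha(a+s)+h_2(j-s)\big]-e_J,\label{K}
\end{align}
and, if $k\le a$,
\begin{equation}\label{H}
\begin{split}
f(a,j+k)\ge nk&+\min_{0\le s\le k}\big[f(a+s,j)-(n+c)s\big]\\
&+\min_{0\le s\le k}\big[h_2(j+s)-h_2(j)-(n-c)s\big]-e_J.
\end{split}
\end{equation}
The minima are over integers. The same holds with the roles of $(x,\mu_2)$ and $(y,\mu_1)$ exchanged.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p1}]
Fix a pair as in the lemma and let $h=\min(h_1,h_2)$. Call $j$ a \emph{record} if $\sigma j-h(j)$ is at least as large as all its earlier values, that is,
\begin{equation}\label{record}
h(j-s)\ge h(j)-\sigma s\qquad(0\le s\le j).
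\end{equation}
The running maximum of $\sigma j-h(j)$ increases only at records, and by at most $\sigma$ each time. We shall show that the records have density zero. This gives $h_2(j)\ge\sigma j-o(j)$, which proves the proposition because $\sigma$ can be taken arbitrarily close to $n$.

\emph{Step 1: at a record $j\le J$, both $h_1(j)$ and $h_2(j)$ equal $h(j)+O(e_J)$.} By symmetry, suppose that $h_1(j)=h(j)$. By \eqref{K} with $a=0$, some $s$ satisfies $\alpha s+h_2(j-s)\le h(j)+e_J$. Then \eqref{record} gives $(\alpha-\sigma)s\le e_J$, and the exchanged form of \eqref{D} gives
\[h_2(j)\le h_2(j-s)+ds+e_J\le h(j)+O(e_J).\]

\emph{Step 2: a chain of closely spaced records is short.} Let $j_0<\dots<j_m$ be records whose consecutive gaps are at most $a_0$, and suppose that $j_m+a_0\le J$. We claim that for $a_0\le a\le J-j_i$,
\begin{equation}\label{chain}
f(a,j_i)\ge(n+c)a+h(j_i)+c(j_i-j_0)-O((i+1)e_J).
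\end{equation}
For $i=0$ this follows from \eqref{K} and \eqref{record}. To pass from $i$ to $i+1$, apply \eqref{H} with $j=j_i$ and $k=j_{i+1}-j_i$. By induction, the first minimum is at least the right side of \eqref{chain}. By \eqref{record} at $j_{i+1}$ and Step 1 at $j_i$, the second minimum is at least $h(j_{i+1})-h(j_i)-\sigma k-O(e_J)$. Since $nk-\sigma k=ck$, the claim follows.

On the other hand, \eqref{D} and Step 1 give $f(a_0,j_m)\le h(j_m)+da_0+O(e_J)$. Therefore, for a constant $C_1$,
\begin{equation}\label{short}
c(j_m-j_0)\le da_0+C_1(m+1)e_J.
\end{equation}

\emph{Step 3: counting.} Fix an integer $P$ with $c(P-2)>2d+1$, and let $b\ge C_1Pe_J$. Among any $P$ consecutive blocks of $b$ integers in $[1,J/3]$, one block contains no record. Otherwise we could pick a record from each, and \eqref{short} with $a_0=2b$ would give $c(P-2)b\le(2d+1)b$.

Take $J=3P^l$, and apply this with $b=P^{l-1},P^{l-2},\dots$ for as long as $b\ge C_1Pe_J$. It follows that the proportion of records in $[1,P^l]$ is at most $(1-1/P)^{l-O(\log l)}$, with a constant depending on the pair. This tends to zero.
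\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s4}
Let $p=\frac{2(d+1)}{d-1}$ and $q=\frac{d+1}2$, so that $\frac2p+\frac1q=1$. We use decoupling in the following standard form. It follows from \cite[Theorem 1.1]{BD} by rescaling and splitting the sum into $O_A(1)$ parts.

\begin{theorem}[Bourgain--Demeter]\label{bd}
Let $A,K\ge1$. Let $\xi_m\in\R^{d-1}$, $|\xi_m|\le A$, be points such that no ball of radius $1/K$ contains $\xi_m$ for more than $A$ indices $m$. If $f_m\in L^p(\R^d)$ has Fourier support in
\[\{\xi:|\xi'-\xi_m|\le AK^{-1},\ |\xi_d-|\xi'|^2|\le AK^{-2}\},\]
then $\|\sum_mf_m\|_p^2\le C_{d,A,\varepsilon}K^\varepsilon\sum_m\|f_m\|_p^2$ for every $\varepsilon>0$.
\end{theorem}

Fix a large $j$ and write
\[K=2^j,\qquad r=r_j=K^{-N},\qquad R=R_j=K^{2N+6}.\]
We abbreviate the range of $\lambda$ in Proposition \ref{p2} to $|\lambda|\sim R$. In this section implicit constants may depend on $N$, but the exponent $C$ in a factor $K^C$ depends only on $d$.

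Choose a nonnegative $\chi\in C_0^\infty((-1,1)^{2d-2})$ whose integer translates sum to $1$, and a real $\beta\in C_0^\infty(B(0,2c_0))$ equal to $1$ on $E_2$. For $\gamma$ in a shifted lattice $\mathbb T=r(\Z^{2d-2}+\omega)$, put
\[F_\gamma(x)=\beta(x)\int e^{i\lambda d_g(x,y)}\chi\Big(\frac{\gamma_{xy}-\gamma}r\Big)\,d\mu_1(y).\]
Call $\gamma\in\mathbb T$ \emph{good} if $\dist(\gamma,\Gamma)\le2dr$. The function $\eta_j=\sum_{\gamma\text{ good}}\chi((\cdot-\gamma)/r)$ has the required values. We must estimate $F=\sum_{\gamma\text{ good}}F_\gamma$ in $L^2(d\mu_2\,d\lambda)$. The next lemma chooses the shift.

\begin{lemma}\label{l4}
For some $\omega\in[0,1)^{2d-2}$,
\[\int_{|\lambda|\sim R}\sum_{\gamma\in\mathbb T}\|F_\gamma\|_{L^2(dx)}^2\,d\lambda\lesssim R^{1-\alpha}.\]
\end{lemma}
\begin{proof}
Majorize the range of $s=\lambda/R$ by a nonnegative $\psi\in C_0^\infty(\R\setminus\{0\})$, expand the square and average over $\omega$. With $\Xi=\chi*\chi(-\,\cdot)$, the result is the integral against $d\mu_1(y)\,d\mu_1(\tilde y)$ of
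\[R\iint e^{iRs(d_g(x,y)-d_g(x,\tilde y))}\,\Xi\Big(\frac{\gamma_{xy}-\gamma_{x\tilde y}}r\Big)\beta(x)^2\psi(s)\,dx\,ds.\]
Let $\rho=|y-\tilde y|$. The point $y$ is a Lipschitz function of $(d_g(x,y),\nabla_xd_g(x,y))$, since these are its polar coordinates about $x$. So the gradient of $s(d_g(x,y)-d_g(x,\tilde y))$ in $(x,s)$ has size $\sim\rho$, and all its higher derivatives are $O(\rho)$. Derivatives of order $m$ of the amplitude are $O((1+\rho/r)^m)$. Integration by parts bounds the display by
\[C_mR\big[(1+R\rho)^{-m}+(Rr)^{-m}\big].\]
Take $m=2d$, and use $Rr\ge R^{1/2}$ and the ball condition on $\mu_1$.
\end{proof}

We now group the geodesics at the scales $\delta=K^{-2},K^{-3},\dots,K^{-N}=r$. Let $\Theta_\delta$ consist of the cubes of the standard half-open grid of side $\delta$ in $\R^{2d-2}$ that contain a good geodesic. For $\theta\in\Theta_\delta$, with center $\gamma_\theta$, let $F_\theta$ be the sum of $F_\gamma$ over the good $\gamma\in\theta$. It is supported in $T(\gamma_\theta,C\delta)$. On this tube we use the coordinates
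\[\kappa_\theta(u)=(\gamma_\theta(u_d)+\delta u',\,u_d).\]
A \emph{$\theta$-box} $U$ is the image under $\kappa_\theta$ of a half-open grid cube of side
\[\ell=\frac{K^3}{R\delta^2}.\]
We write $2U$ and $4U$ for the images of the concentric dilates of that cube, and we ignore the boxes for which $F_\theta$ vanishes on $2U$. Note that $\ell\le K^{-3}$ and $\delta\ell\le r$.

\begin{lemma}\label{l5}
Let $|\lambda|\sim R$, let $\theta\in\Theta_\delta$, and let $U$ be a $\theta$-box. Up to additive errors $\RD(K)$,
\begin{align}
\|F_\theta\|^2_{L^\infty(U)}&\lesssim K^C|U|^{-2/p}\|F_\theta\|^2_{L^p(2U)},\label{B1}\\
\|F_\theta\|^2_{L^p(2U)}&\lesssim K^C|U|^{-1/q}\|F_\theta\|^2_{L^2(4U)},\label{B2}
\end{align}
and, if $\delta>r$,
\begin{equation}\label{dec}
\|F_\theta\|^2_{L^p(2U)}\lesssim K^{1/N}\sum_{\tau\in\Theta_{\delta/K},\ \tau\subset\theta}\|F_\tau\|^2_{L^p(4U)}.
\end{equation}
\end{lemma}
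\begin{proof}
Only points $x=\kappa_\theta(u)$ and $y$ within $O(\delta)$ of $\gamma_\theta$ matter. For such points, a smooth function of $(x,y)$ that vanishes whenever both points lie on $\gamma_\theta$ is $O(\delta)$, together with all its derivatives in $u$. Call such a function \emph{small}. An example is $\gamma_{xy}-\gamma_\theta$.

Let $y_\theta=(\gamma_\theta(1),1)$ and $\Psi_y(x)=d_g(x,y)-d_g(x,y_\theta)$. Work for the moment in the coordinates $(a,t)$, where $a=z-\gamma_\theta(t)$. The Riemannian gradient of $d_g(\cdot,y)$ at $x$ is the unit tangent to $\gamma_{xy}$ pointing away from $y$. Hence $\nabla\Psi_y$ is small, and the gradient of $d_g(\cdot,y_\theta)$ has the form $-b(\partial_t+V\cdot\nabla_a)$ with $b\sim1$ and $V$ small. Since both distance functions have gradients of length one,
\begin{equation}\label{eik}
\partial_t\Psi_y=\frac1{2b}|\nabla\Psi_y|_g^2-V\cdot\nabla_a\Psi_y.
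\end{equation}
The right side is a sum of products of two small functions. Thus the gradient of $\delta^{-2}\Psi_y\circ\kappa_\theta$, which is $(\delta^{-1}\nabla_a\Psi_y,\delta^{-2}\partial_t\Psi_y)$, is bounded together with all its derivatives in $u$. Let $\xi(y)$ be its value at the center $x_0=\kappa_\theta(u_0)$ of $U$. By \eqref{eik} and $\delta\le K^{-2}$,
\begin{equation}\label{parab}
\xi_d(y)=Q(\xi'(y))-v\cdot\xi'(y)+O(K^{-2}).
\end{equation}
Here $Q$ is a positive definite quadratic form with eigenvalues $\sim1$, and $|v|\lesssim1$. Neither depends on $y$. Comparing unit tangents at $x_0$ and using \eqref{geo}, we also have
\begin{equation}\label{caps}
|\gamma_{x_0y}-\gamma_{x_0\tilde y}|\sim|\nabla\Psi_y(x_0)-\nabla\Psi_{\tilde y}(x_0)|=\delta|\xi'(y)-\xi'(\tilde y)|+O(\delta^2).
\end{equation}

Now put $x=\kappa_\theta(u_0+\ell w)$ and $\Lambda=\lambda\delta^2\ell$, so that $|\Lambda|\sim K^3$. Up to a term independent of $w$, the phase $\lambda\Psi_y(x)$ equals $\Lambda\xi(y)\cdot w$ plus a remainder whose derivatives in $w$ are $O(K^3\ell)=O(1)$. The derivatives of $\gamma_{xy}/r$ in $w$ are $O(\delta\ell/r)=O(1)$. Let $\zeta\in C_0^\infty((-2,2)^d)$ equal $1$ on $[-1,1]^d$. Then
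\[\zeta(w)e^{-i\lambda d_g(x,y_\theta)}F_\theta(x)=\int e^{i\Lambda\xi(y)\cdot w}A_y(w)\,d\mu_1(y),\]
where the $A_y$ are supported in $[-2,2]^d$ and have uniformly bounded derivatives of each order. Truncate the Fourier transform of each $A_y$ smoothly to $B(0,K)$, and call the resulting function $f_\theta$. The truncation changes the integral by $\RD(K)$ in $L^2$, $L^p$ and $L^\infty$.

The Fourier support of $f_\theta$ lies within distance $K$ of the points $\Lambda\xi(y)$, hence in a ball of radius $O(K^3)$. Bernstein's inequality gives \eqref{B2}. With $\zeta(2w)$ in place of $\zeta(w)$, it gives \eqref{B1}.

For \eqref{dec}, apply the same linear operation to each $F_\tau$, so that $f_\theta=\sum_\tau f_\tau$. The points $y$ contributing to $f_\tau$ satisfy $|\gamma_{x_0y}-\gamma_\tau|\lesssim\delta/K$. By \eqref{caps}, their frequencies $\xi'(y)$ lie in a ball of radius $O(1/K)$, and these balls have bounded overlap as $\tau$ varies. By \eqref{parab}, Theorem \ref{bd} applies to the $f_\tau$ after the linear change of frequency variables $\xi\mapsto\Lambda^{-1}(Q^{1/2}\xi',\xi_d+v\cdot\xi')$. Take $\varepsilon=1/N$.
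\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Fix $|\lambda|\sim R$ and define
\[\Phi(\delta)=\sum_{\theta\in\Theta_\delta}\ \sum_{\theta\text{-boxes }U}\mu_2(U)^{1/q}\|F_\theta\|_{L^p(2U)}^2.\]
All sums have polynomially many terms in $K$, so we omit the errors $\RD(K)$.

At the first scale $\delta=K^{-2}$ there are $O(K^C)$ cubes $\theta$, and each box satisfies $|U|\ge R^{-d}$ and $\mu_2(U)\lesssim K^CR^{-\alpha}$. By Cauchy--Schwarz and \eqref{B1},
\begin{equation}\label{first}
\int|F|^2d\mu_2\lesssim K^C\sum_{\theta,U}\mu_2(U)\|F_\theta\|^2_{L^\infty(U)}\lesssim K^CR^{2(d-\alpha)/p}\,\Phi(K^{-2}).
\end{equation}

Next let $\delta>r$, $\theta\in\Theta_\delta$, and $\tau\in\Theta_{\delta/K}$ with $\tau\subset\theta$. By \eqref{geo} the map $\kappa_\tau^{-1}\circ\kappa_\theta$ is $O(K)$-Lipschitz, while $\ell$ grows by the factor $K^2$ from one scale to the next. So if a $\theta$-box $U$ meets a $\tau$-box $W$, then $4U\subset2W$. The sets $4U$ have bounded overlap, and H\"older's inequality in $U$ gives
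\begin{align*}
\sum_U\mu_2(U)^{1/q}\|F_\tau\|^2_{L^p(4U)}&\le\sum_W\sum_{U}\mu_2(U\cap W)^{1/q}\|F_\tau\|^2_{L^p(4U)}\\
&\lesssim\sum_W\mu_2(W)^{1/q}\|F_\tau\|^2_{L^p(2W)}.
\end{align*}
Together with \eqref{dec}, this shows that $\Phi(\delta)\lesssim K^{1/N}\Phi(\delta/K)$. Iterating,
\begin{equation}\label{middle}
\Phi(K^{-2})\lesssim K\,\Phi(r).
\end{equation}

At the last scale $\delta=r$, each $F_\theta$ is a single good $F_\gamma$. Each of its boxes has volume $K^{-3d}r^{d-1}$ and lies in a tube of radius $O(r)$ about a geodesic of $\Gamma$. By \eqref{light}, \eqref{B2} and $r\ge R^{-1/2}$,
\begin{equation}\label{last}
\Phi(r)\lesssim K^CR^{(d-1-\sigma)/(2q)}\sum_{\gamma\in\mathbb T}\|F_\gamma\|_2^2.
\end{equation}

Combine \eqref{first}, \eqref{middle} and \eqref{last}, and integrate in $\lambda$ using Lemma \ref{l4}. We obtain
\[\int_{|\lambda|\sim R}\int|F|^2d\mu_2\,d\lambda\lesssim K^CR^{-\varepsilon_0},\]
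where
\[\varepsilon_0=\alpha-1-\frac{(d-1)(d-\alpha)}{d+1}-\frac{d-1-\sigma}{d+1}=\frac{2d\alpha+\sigma-d(d+1)}{d+1}.\]
This is positive by \eqref{exponents}. If $(2N+6)\varepsilon_0\ge C+1$, the bound is $O(K^{-1})=O(2^{-j})$.
\end{proof}

\section{Proof of Lemma \ref{l2}}\label{s5}
We begin with the Euclidean estimate behind \eqref{H}. Recall that $1\le n\le d-1$ and $0<c<1$. In any dimension, let $\pi_v(z,t)=z-tv$ be the projection along lines of slope $v$.

\begin{lemma}\label{l6}
Let $\rho=2^{-k}$, $k\ge0$. Let $\nu$ and $\tau$ be probability measures on the balls $B(0,C)$ in $\R^d$ and $\R^{d-1}$ respectively. Put
\[A(w)=\int\frac{d\nu(\tilde w)}{(\rho+|w-\tilde w|)^{n+c}},\qquad B(v)=\int\frac{d\tau(\tilde v)}{(\rho+|v-\tilde v|)^{n-c}},\]
and $S(w,v)=\{\tilde w:|\pi_v(\tilde w-w)|\le C\rho\}$. Then, with a constant depending only on $d$ and $C$,
\[\iint\Big(\frac{\nu(S(w,v))}{\rho^nA(w)B(v)}\Big)^{1/2}d\nu(w)\,d\tau(v)\lesssim k+1.\]
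\end{lemma}
\begin{proof}
For a measure $\mu$ on $\R^l$, write $I(\mu,s)=\mu\times\mu\{(w,\tilde w):|w-\tilde w|\le s\}$. We use two standard consequences of Plancherel's theorem, valid for bounded functions $\phi$:
\begin{equation}\label{planch}
I(\mu,Cs)\lesssim s^l\int_{|\xi|\le1/s}|\widehat\mu|^2,\qquad s^l\int_{|\xi|\le C/s}|\widehat{\phi\mu}|^2\lesssim\|\phi\|_{L^\infty(\mu)}^2I(\mu,s).
\end{equation}

Let $\nu'=A^{-1/2}\nu$ and $\tau'=B^{-1/2}\tau$. The inequality $2(A\tilde A)^{-1/2}\le A^{-1}+\tilde A^{-1}$ gives
\begin{equation}\label{energy}
\iint\frac{d\nu'(w)\,d\nu'(\tilde w)}{(\rho+|w-\tilde w|)^{n+c}}\le1,\qquad\iint\frac{d\tau'(v)\,d\tau'(\tilde v)}{(\rho+|v-\tilde v|)^{n-c}}\le1.
\end{equation}
In particular $\nu'$ and $\tau'$ have mass $O(1)$. Divide the range of $\pi_v$ into cubes of diameter $\rho$. Cauchy--Schwarz over these cubes gives
\[\int\nu(S(w,v))^{1/2}d\nu'(w)\lesssim I(\pi_v\nu',\rho)^{1/2}.\]
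So it suffices to prove that
\begin{equation}\label{goal}
\int\big(\rho^{-n}I(\pi_v\nu',\rho)\big)^{1/2}d\tau'(v)\lesssim k+1.
\end{equation}

Let $L:\R^d\to\R^{n+1}$ be a random linear map whose entries are independent and uniformly distributed within a small constant of those of $(z,t)\mapsto(z_1,\dots,z_n,t)$. Then $L(v,1)$ is a multiple, of size $\sim1$, of a vector $(v_L,1)$. Let $\bar\nu$ and $\bar\tau$ be the images of $\nu'$ and $\tau'$ under $L$ and $v\mapsto v_L$. The rows of $L$ are independent and have bounded densities, so
\[\mathbb P\big(|Lw|\le\tfrac1m\big)\lesssim(1+m|w|)^{-n-1},\qquad\mathbb P\big(|v_L-\tilde v_L|\le\tfrac1m\big)\lesssim(1+m|v-\tilde v|)^{-n}.\]
For the second bound, fix the last row; then $v_L-\tilde v_L$ is the image under the other $n$ rows of a vector of length $\sim|v-\tilde v|$. By \eqref{energy}, for $1\le m\le1/\rho$,
\begin{equation}\label{mean}
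\mathbb E\,I(\bar\nu,1/m)\lesssim m^{-n-c},\qquad\mathbb E\,I(\bar\tau,1/m)\lesssim m^{-n+c}.
\end{equation}

For $u\in\R^n$ and $m=2,4,\dots,2^k$, put
\[H_m(u)^2=\int_{\xi\in\R^n,\ m/2<|\xi|\le m}|\widehat{\bar\nu}(\xi,-u\cdot\xi)|^2\,d\xi.\]
If $|\pi_vw|\le\rho$, then $|\pi_{v_L}Lw|\lesssim\rho$. Hence \eqref{planch}, applied to $\pi_{v_L}\bar\nu$, bounds the left side of \eqref{goal} by a constant times $1+\sum_m\int H_m\,d\bar\tau$.

Cover the support of $\bar\tau$ by grid cubes $Q$ of diameter $1/m$. Apply Sobolev's inequality in $u$ on each $Q$, sum over $Q$, and change variables from $u$ to $-u\cdot\xi$. Using \eqref{planch} again, we get
\[\sum_Q\sup_QH_m^2\lesssim m^{n-1}\sum_{i=0}^n\int_{|\zeta|\lesssim m}|\widehat{t^i\bar\nu}(\zeta)|^2\,d\zeta\lesssim m^{2n}I(\bar\nu,1/m).\]
By Cauchy--Schwarz,
\[\int H_m\,d\bar\tau\lesssim m^nI(\bar\nu,1/m)^{1/2}I(\bar\tau,1/m)^{1/2}.\]
By \eqref{mean} this has expectation $O(1)$. Summing over $m$ proves \eqref{goal}.
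\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Suppose that nonnegative functions $Z_{\mathbf m}(x,y)$, indexed by triples $\mathbf m$ of nonnegative integers, have integrals $O(1+|\mathbf m|)$. Then $\sum(1+|\mathbf m|)^{-5}Z_{\mathbf m}$ is integrable, hence finite almost everywhere. So $\log_2Z_{\mathbf m}\le C(x,y)\log J$ whenever $|\mathbf m|\lesssim J$. For each inequality it is therefore enough to bound the integral of the corresponding ratio of masses, or of its square root. We use only \eqref{geo} and the ball conditions, which are symmetric in $x$ and $y$.

\emph{Proof of \eqref{D}.} For fixed $x$, and for $\tilde\ell\le\ell$ and $\tilde\rho\le\rho$, we claim that
\begin{equation}\label{doubling}
\int\frac{\mu_1(U_{xy}(\ell,\rho))}{\mu_1(U_{xy}(\tilde\ell,\tilde\rho))}\,d\mu_1(y)\lesssim\frac\ell{\tilde\ell}\Big(\frac\rho{\tilde\rho}\Big)^{d-1}.
\end{equation}
Use $y\mapsto(\gamma_{xy}(1),t_y)$ as coordinates on $E_1$. By \eqref{geo}, the set $U_{xy}(\ell,\rho)$ becomes comparable to the axis-parallel $\rho\times\dots\times\rho\times\ell$ box centered at $y$. Partition $E_1$ into boxes $P$ of dimensions comparable to $\tilde\rho\times\dots\times\tilde\rho\times\tilde\ell$, so small that $P\subset U_{xy}(\tilde\ell,\tilde\rho)$ for all $y\in P$. The integral over $P$ is at most the measure of $\bigcup_{y\in P}U_{xy}(\ell,\rho)$. The overlap of these unions is bounded by the right side of \eqref{doubling}, which proves the claim.

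Inequality \eqref{D} follows. So does the fact that enlarging a tube or segment by a constant factor changes the logarithm of its mass by $O(e_J)$. We use this below without comment.

\emph{Proof of \eqref{K}.} Let $\ell=2^{-a}$ and $\delta=2^{-j}$. The part of $U_{xy}(\ell,\ell\delta)$ where $|t-t_y|<\ell\delta$ has mass $O((\ell\delta)^\alpha)$, which accounts for the term $s=j$. For $0\le s<j$, let $U^s_{xy}$ be the part where $2^{-s-1}\ell\le|t-t_y|<2^{-s}\ell$.

Fix $y$ and $\tilde y$, and let $X=\{x\in E_2:\tilde y\in U^s_{xy}\}$. The geodesics $\gamma_{xy}$, $x\in X$, all pass through $y$ and within $\ell\delta$ of $\tilde y$. By \eqref{geo}, $X\subset T(\gamma_{xy},C2^s\delta)$ for every $x\in X$. So the integral of $1/\mu_2(T(\gamma_{xy},C2^s\delta))$ over $X$ is at most $1$. Integrating in $\tilde y$ gives
\[\int\frac{\mu_1(U^s_{xy})}{\mu_2(T(\gamma_{xy},C2^s\delta))}\,d\mu_2(x)\le\mu_1(B(y,C2^{-s}\ell))\lesssim2^{-\alpha(a+s)}.\]
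There are at most $J+1$ parts, so \eqref{K} follows.

\emph{Proof of \eqref{H}.} Let $\ell=2^{-a}$, $\delta=2^{-j}$ and $\rho=2^{-k}\ge\ell$. Put
\begin{align*}
A_{xy}&=\sum_{s=0}^k2^{(n+c)s}\mu_1\big(U_{xy}(C2^{-s}\ell,C2^{-s}\ell\delta)\big),\\
B_{xy}&=\sum_{s=0}^k2^{(n-c)s}\,\frac{\mu_2(T(\gamma_{xy},C2^{-s}\delta))}{\mu_2(T(\gamma_{xy},\delta))},
\end{align*}
with $C$ large. It suffices to show that
\begin{equation}\label{Hmean}
\iint\Big(\frac{\mu_1(U_{xy}(\ell,\rho\ell\delta))}{\rho^nA_{xy}B_{xy}}\Big)^{1/2}d\mu_1(y)\,d\mu_2(x)\lesssim k+1.
\end{equation}

We cover the set of pairs by products. For each $t_0\in1+\ell\Z$ with $|t_0-1|\le c_0$, choose among the geodesics $\gamma_{xy}$ a maximal family that is $1$-separated for the norm $|D(t_0)|/(\ell\delta)+|D'(t_0)|/\delta$ on differences $D$. For each member $\gamma_0$ put
\[X=E_2\cap T(\gamma_0,C_2\delta),\qquad Y=E_1\cap T(\gamma_0,C_2\ell\delta)\cap\{|t-t_0|\le2\ell\}.\]
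If $C_2$ is large enough, maximality and \eqref{geo} let us assign each pair $(x,y)$ to one such product $X\times Y$ with
\begin{equation}\label{assigned}
E_2\cap T(\gamma_{xy},\delta)\subset X,\qquad E_1\cap U_{xy}(\ell,\ell\delta)\subset Y.
\end{equation}
Conversely, if $(x,y)\in X\times Y$, then \eqref{geo} shows that $D=\gamma_{xy}-\gamma_0$ satisfies
\begin{equation}\label{cell}
\|D\|_{C^2}\lesssim\delta,\qquad|D(t_0)|\lesssim\ell\delta.
\end{equation}
Hence the products have bounded overlap, and $\sum\mu_2(X)\mu_1(Y)\lesssim1$.

Fix a product of positive measure. Let $y_0=(\gamma_0(t_0),t_0)$, and define
\[w(z,t)=\Big(\frac{z-\gamma_0(t)}{\ell\delta},\frac{t-t_0}\ell\Big),\qquad v(x)=\frac{\gamma_{xy_0}'(t_0)-\gamma_0'(t_0)}\delta.\]
Let $\nu$ and $\tau$ be the images under $w$ and $v$ of the normalized restrictions of $\mu_1$ to $Y$ and of $\mu_2$ to $X$. Both are supported in balls of radius $O(1)$.

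Let $(x,y)\in X\times Y$. The geodesics $\gamma_{xy}$ and $\gamma_{xy_0}$ meet at $x$ and are $O(\ell\delta)$ apart at time $t_0$, so $|\gamma_{xy}-\gamma_{xy_0}|\lesssim\ell\delta$. Together with \eqref{cell}, this gives $D'(t)=\delta v(x)+O(\ell\delta)$ for $|t-t_0|\le2\ell$. In other words, $w$ maps $\gamma_{xy}$ to a curve through $w(y)$ of slope $v(x)+O(\ell)$. Since $\ell\le\rho$, we obtain, for $\rho\le s\lesssim1$,
\begin{align*}
w\big(Y\cap U_{xy}(\ell,\rho\ell\delta)\big)&\subset S(w(y),v(x)),\\
\{\tilde y\in Y:|w(\tilde y)-w(y)|\le s\}&\subset U_{xy}(Cs\ell,Cs\ell\delta),\\
\{\tilde x\in X:|v(\tilde x)-v(x)|\le s\}&\subset T(\gamma_{xy},Cs\delta).
\end{align*}
The last inclusion uses $|\gamma_{\tilde xy_0}-\gamma_{xy_0}|\sim\delta|v(\tilde x)-v(x)|$. For a pair assigned to this product, the three inclusions and \eqref{assigned} give
\[\nu\big(S(w(y),v(x))\big)\ge\frac{\mu_1(U_{xy}(\ell,\rho\ell\delta))}{\mu_1(Y)},\qquad A(w(y))\lesssim\frac{A_{xy}}{\mu_1(Y)},\qquad B(v(x))\lesssim B_{xy}.\]
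By Lemma \ref{l6}, these pairs contribute $O((k+1)\mu_2(X)\mu_1(Y))$ to \eqref{Hmean}. Summing over the products proves \eqref{Hmean}. This completes the proof of Lemma \ref{l2}, and with it that of Theorem \ref{t1}.
\end{proof}

\end{document}
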